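\documentclass{amsart}
\usepackage{amssymb}

\def\bE{\mathbf{E}}
\def\bR{\mathbf{R}}
\def\fE{\mathfrak{E}}
\def\fH{\mathfrak{H}}
\def\fK{\mathfrak{K}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\d{\partial}
\def\hb{\hbar}
\def\eps{\varepsilon}
\def\indc{\mathbf{1}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{OP}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Random Batch for Coulomb Dynamics]{The Random Batch Method\\ for $N$-Body Quantum Dynamics\\ with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
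We prove that the split-step random batch method with batches of two particles converges for the exact Coulomb potential in $\bR^3$, repulsive or attractive, without cutoff or added noise. For regular factorized data and time step $\tau$, a single run reproduces the Hartree dynamics of one-body observables up to an error $C\tau/(\hb+\sqrt\tau)+CN^{-\kappa}/(\hb+\tau)$. Here $\kappa>0$ is universal and $C$ is independent of $N$, $\tau$ and the Planck constant $\hb$. The first term is optimal: the method has order $1$ for fixed $\hb$, and order exactly $1/2$ uniformly in $\hb$. The method also converges to the $N$-body dynamics, uniformly in $N$ for fixed $\hb$, and uniformly in both $N$ and $\hb$ when $N$ exceeds a fixed power of $1/\hb$. In the classical limit, we obtain a convergent approximation of the three-dimensional Vlasov--Poisson system by randomly paired point charges, on arbitrary finite time intervals and at polynomial cost.
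\end{abstract}

\keywords{Random batch method, Coulomb potential, Mean-field limit, Semiclassical limit, Vlasov--Poisson system}

\subjclass{82C10, 82C22 (65M75, 35Q83)}

\maketitle

\section{Introduction}

In the mean-field scaling, the motion of $N$ identical charged or gravitating quantum particles located at $x_1,\ldots,x_N\in\bR^3$ is generated by
\begin{equation}\label{Ham}
\cH_N:=\cT+\cV,\qquad \cT:=-\tfrac12\hb^2\sum_{j=1}^N\Delta_{x_j},\qquad \cV:=\frac1{N-1}\sum_{j<l}V(x_j-x_l),
\end{equation}
with $V(x)=\pm1/|x|$. Each evaluation of $\cV$ involves $N(N-1)/2$ pairs. The Random Batch Method (RBM) of Jin, Li and Liu \cite{JLL} keeps only $N/2$ of them. Let $N$ be even, and let $\sigma_1,\sigma_2,\ldots$ be independent, uniformly distributed partitions of $\{1,\ldots,N\}$ into pairs. Given a time step $\tau$, the $n$th step of the method applies the unitary operator $U_{\sigma_n}$, where
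\begin{equation}\label{RBM}
U_\sigma:=e^{-i\tau\cT/\hb}\prod_{\{j,l\}\in\sigma}e^{-i\tau V(x_j-x_l)/\hb}.
\end{equation}

Golse, Jin and Paul \cite{GJP} proved that the quantum RBM has a weak error $O(\tau)$ on the one-particle density operator, with a constant depending neither on $N$ nor on $\hb$. (They solve the two-body equations exactly during each step, and suggest the combination with time splitting in their conclusion.) Their theorem requires $\int(1+|\omega|^2)|\hat V(\omega)|d\omega<\infty$, which excludes the interaction of main physical interest. The obstruction is serious. Two particles in the same batch interact at full strength, and the Coulomb force is not locally square integrable. The random force therefore has infinite variance, and the kinetic energy is in general infinite after one step of \eqref{RBM}.

We show that the method nevertheless converges. For regular factorized initial data,

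(a) the RBM approximates the Hartree dynamics uniformly in $\hb$, as soon as $N$ exceeds a fixed power of $1/\tau$;

(b) the error is then of exact order $\tau/(\hb+\sqrt\tau)$, so that the uniform first order estimate of \cite{GJP} is false for the Coulomb potential;

(c) the RBM approximates the $N$-body dynamics uniformly in $N$, and also uniformly in $\hb$ if $N$ exceeds a fixed power of $1/\hb$.

Precise statements are given in the next section. Some relation between the parameters is to be expected. The corner $\hb=\tau=0$ of (a) is the derivation of the Vlasov--Poisson system from Newton's equations for point charges in $\bR^3$. That problem is open (see \cite{NamNguyen}), and we do not solve it.

For Lipschitz interactions, the classical RBM is well understood \cite{JLL,JinLi,HJL,LWJ}. The extension to singular kernels is raised as a problem in \cite{HJL}. The results that we know of in this direction modify the singularity. Hu, Yang, Chen and Zhang \cite{HYCZ} treat Brownian particles with a Coulomb force mollified at a scale $N^{-\beta}$, and batches whose size is a power of $N$. Vortex blobs are used in \cite{Huang}, and tamed, regularized coefficients in \cite{WLL}. For the fully interacting system, the three-dimensional Vlasov--Poisson limit is known with an $N$-dependent cutoff \cite{LazPickl,FHP}, and for monokinetic data, both classical \cite{Serfaty} and quantum \cite{GPCoulomb}. The planar Coulomb case is treated in \cite{DJ}, and sub-Coulomb forces with vanishing noise in \cite{NamNguyen}. For fixed $\hb$, the Hartree limit with Coulomb interaction is classical (see \cite{KP}), and deterministic splitting has an error bound growing polynomially with $N$ \cite{FWS}. We are not aware of an earlier error estimate for the RBM with the unmodified Coulomb force, in either classical or quantum mechanics.

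Several of our tools come from elsewhere. Weak-strong stability in trace norm is due to Lafleche and Saffirio \cite{LS}. Test operators with bounded commutators are used in \cite{GPEmp,GJP}, and the weight $\sqrt{\log}$ between positions and momenta in \cite{LazPickl}. Conditioning on measurements is the mechanism behind the de Finetti theorems of \cite{KR,BH}. For very small time steps we use Pickl's counting method \cite{Pickl,KP} after purification, as is done for mixed states in \cite{LiangWang}. The main new point is the one-step stability estimate of Proposition \ref{P-Step}, in a metric that can be resolved by polynomially many measurements, uniformly in $\hb$.

\section{Mathematical Setting and Main Results}

Let $\fH:=L^2(\bR^3)$ and $p:=-i\hb\nabla$. Throughout, $\hb,\tau\in(0,1]$ and $t_n:=n\tau$. The operator, Hilbert--Schmidt and trace norms are denoted $\|\cdot\|=\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$. A \emph{state} is a nonnegative operator of trace $1$. Conjugation by the phase space translations $T_z$, $z\in\bR^6$, is generated by the commuting derivations
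$$
\d_xB:=\tfrac i\hb[p,B],\qquad\d_vB:=-\tfrac i\hb[x,B].
$$
The norm of $\d_xB$ or $\d_vB$ is the largest norm of its three components, and
$$
\|B\|_{m,q}:=\sum_{|\alpha|\le m}\|\d_{x,v}^\alpha B\|_q .
$$
Thus $\|\cdot\|_{1,\infty}$ is the quantum bounded Lipschitz norm. The spatial density of a trace-class operator $B$ is $\nu_B(x):=B(x,x)$. One has $\|\nu_B\|_{L^1}\le\|B\|_1$ and $\nabla\nu_B=\nu_{\d_xB}$, hence $\|\nu_B\|_{L^\infty}\le\|B\|_{3,1}$.

The Hartree equation for a state $\rho(t)$ on $\fH$ is
\begin{equation}\label{Hartree}
i\hb\d_t\rho=[\tfrac12|p|^2+V*\nu_\rho,\rho],\qquad\rho(0)=\rho^{in}.
\end{equation}

\begin{Def}\label{D-Reg}
A solution of \eqref{Hartree} is regular on $[0,T]$, with bounds $(M_m)_{m\ge0}$, if $\rho=\phi^2$, where $\phi=\phi^*$ solves $i\hb\d_t\phi=[\frac12|p|^2+V*\nu_\rho,\phi]$ and
$$
\|x^\beta p^\gamma\d_{x,v}^\alpha\phi(t)\|_2\le M_m\quad\text{for }t\in[0,T],\quad|\alpha|\le m,\quad|\beta|+|\gamma|\le2 .
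$$
\end{Def}

Proposition \ref{P-Reg} below provides, for every $T$ and without smallness condition on the data, regular solutions whose bounds are uniform as $\hb\to0$. From now on $\rho$ is regular on $[0,T]$. The letters $C,c$ denote positive constants depending only on $T$ and on finitely many $M_m$, and never on $N$, $\hb$ or $\tau$.

The $N$-body and random batch states are
$$
R(t):=e^{-it\cH_N/\hb}(\rho^{in})^{\otimes N}e^{it\cH_N/\hb},\qquad\widetilde R^{n}:=U_{\sigma_n}\widetilde R^{n-1}U_{\sigma_n}^*,\quad\widetilde R^0:=(\rho^{in})^{\otimes N}.
$$
As in \cite{GJP}, $R_\indc(t)$ and $\widetilde R^n_\indc$ are the averages of their $N$ one-particle marginals. For an operator $A$ on $\fH$, let $\bar A:=\frac1N\sum_jA_j$, where $A_j$ acts on the $j$th particle. In the statements below, $\kappa\in(0,1)$ is a universal exponent, $N\ge2$ is even, $t_n\le T$, and $A$ is bounded and self-adjoint.

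\begin{Thm}\label{T-Main}
One has
$$
\Big(\bE\Tr\big(\widetilde R^n(\bar A-\Tr(A\rho(t_n)))^2\big)\Big)^{1/2}\le C\frac{\tau}{\hb+\sqrt\tau}\|A\|+C\frac{N^{-\kappa}}{\hb+\tau}\|A\|_{1,\infty}.
$$
\end{Thm}

The left hand side controls both the quantum fluctuations of $\bar A$ and those due to the batches. In particular it bounds $\bE|\Tr(A(\widetilde R^n_\indc-\rho(t_n)))|$, so that no averaging over runs is needed. If $N\ge\tau^{-3/(2\kappa)}$, the error is $O(\sqrt\tau)$ uniformly in $N$ and $\hb$.

\begin{Thm}\label{T-NBody}
One has
\begin{align}
\bE\|\widetilde R^n_\indc-R_\indc(t_n)\|_1&\le C\tau^\kappa/\hb,\label{NB1}\\
\bE\big|\Tr\big(A(\widetilde R^n_\indc-R_\indc(t_n))\big)\big|&\le C\Big(\frac{\tau}{\hb+\sqrt\tau}+\frac{N^{-\kappa}}\hb\Big)\|A\|_{1,\infty}.\label{NB2}
\end{align}
If $N\ge\hb^{-2/\kappa}$, the left hand side of \eqref{NB2} is at most $C\tau^{\kappa/2}\|A\|_{1,\infty}$, with no condition on $\tau$.
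\end{Thm}

The time step error in Theorem \ref{T-Main} is attained by every regular solution.

\begin{Thm}\label{T-Sharp}
There exist $\omega\in\bR^3$ and $c>0$, depending only on $T$ and $(M_m)$, such that, if $\hb+\sqrt\tau\le c$ and $t_n\le c$,
$$
\Tr\big(\cos(\omega\cdot p)(\rho(t_n)-\bE\widetilde R^n_\indc)\big)\ge c\,t_n\frac{\tau}{\hb+\sqrt\tau}-C\frac{N^{-\kappa}}\tau .
$$
\end{Thm}

Since $R_\indc(t)\to\rho(t)$ as $N\to\infty$, the first term in \eqref{NB2} is optimal as well.

The classical counterpart of \eqref{RBM} is the explicit symplectic scheme
\begin{equation}\label{Classical}
v_j^{n}=v_j^{n-1}-\tau\nabla V(x_j^{n-1}-x_l^{n-1}),\qquad x_j^{n}=x_j^{n-1}+\tau v_j^{n},\qquad\{j,l\}\in\sigma_n .
\end{equation}

\begin{Cor}\label{C-VP}
Let $\varphi^{in}\in C_c^\infty(\bR^6)$ be real-valued with $\|\varphi^{in}\|_{L^2}=1$, and let $\varphi(t)^2$ be the solution of the Vlasov--Poisson system with potential $V$ and initial datum $(\varphi^{in})^2$. Start \eqref{Classical} from independent points with law $(\varphi^{in})^2$. For each $T>0$ there is a constant $C=C(T,\varphi^{in})$ such that, for $t_n\le T$,
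$$
\bigg(\bE\Big|\frac1N\sum_{j=1}^Na(x_j^n,v_j^n)-\int_{\bR^6}a\,\varphi(t_n)^2\Big|^2\bigg)^{1/2}\le C\Big(\sqrt\tau+\frac{N^{-\kappa}}\tau\Big)\|a\|_{W^{1,\infty}} .
$$
\end{Cor}

After $n$ steps, a particle has been influenced by up to $2^n$ others. Counting these ancestors yields the limit $N\to\infty$ at fixed $\tau$ (see \cite{JinLi}), but only for $N$ exponentially large in $1/\tau$. The relation between $N$ and $\tau$ in the results above is polynomial. The exponent $\kappa$ given by our proof is very small, and we have not tried to optimize it.

\section{Proof of Theorem \ref{T-Main}}

The proof has seven steps. The first two compare the Hartree solution with the discrete dynamics obtained from the RBM for $N=\infty$. The next three show that the particle system follows this discrete dynamics if $N$ exceeds a power of $1/\tau$. The sixth deals with smaller time steps, and the last one collects the estimates. We write
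$$
\ell:=\hb+\sqrt\tau .
$$

\subsection{Trace norm estimates for the Coulomb potential}

For a function $w$ on $\bR^3$, set $w_y:=w(\cdot-y)$ and $D_wB:=-\frac i\hb[w(x),B]$. The maps $D_w$ and $\d_v$ act by multiplication on integral kernels, and therefore commute. Writing $w$ as a Fourier integral gives, as in \cite{GPEmp,GJP},
\begin{equation}\label{Fourier}
\|D_wB\|_q\le C\Lambda(w)\|\d_vB\|_q,\qquad\Lambda(w):=\int|\omega||\hat w(\omega)|d\omega .
\end{equation}
The same holds for functions of $p$, with $\d_x$ in place of $\d_v$.

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$, and such that $\sqrt{1-\chi^2}$ is smooth. Set
$$
V^{<r}:=\chi(\cdot/r)V,\qquad V^{>r}:=V-V^{<r},\qquad V^r:=V^{<r}-V^{<r/2}.
$$
By scaling, and because $V^{>r}=\sum_{j\ge1}V^{2^jr}$,
\begin{equation}\label{Scaling}
\Lambda(w)\le Cr^{-2},\quad\Lambda(\nabla w)\le Cr^{-3}\quad\text{for }w\in\{V^r,V^{>r}\},\qquad\|V^{<r}\|_{L^2}\le Cr^{1/2}.
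\end{equation}
The effect on $B$ of a partner with spatial density $\nu$ is
$$
\cK(B,\nu):=\int u_yBu_y^*\,\nu(y)dy,\qquad u_y:=e^{-i\tau V_y/\hb}.
$$
Note that $u_yBu_y^*=e^{\tau D_{V_y}}B$, so that $\|u_yBu_y^*-B\|_1\le\tau\|D_{V_y}B\|_1$.

\begin{Lem}\label{L-Trace}
One has
\begin{align}
\int\|D_{V_y}B\|_1|\nu(y)|dy&\le C\|\nu\|_{L^1\cap L^\infty}\|B\|_{1,1},\label{Tr1}\\
\sup_y\|D_{V_y}B\|_1&\le C\|B\|_{4,1}.\label{Tr2}
\end{align}
If $\nu$ is a probability density, then
\begin{equation}\label{Tr3}
\|\cK(B,\nu)-B-\tau D_{V*\nu}B\|_1\le C\frac{\tau^2}\ell\|\nu\|_{L^1\cap L^\infty}\|B\|_{3,1}.
\end{equation}
\end{Lem}

\begin{proof}
For functions $a(x,y)$, $b(x,y)$ and a measure $m$, the singular value decomposition of $B$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\int\|a(\cdot,y)Bb(\cdot,y)\|_1m(dy)\le\|B\|_1\sup_x\|a(x,\cdot)\|_{L^2(m)}\sup_x\|b(x,\cdot)\|_{L^2(m)}.
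\end{equation}
Say that $B$ has \emph{range} $L$ if $B(x,x')=0$ for $|x-x'|>L$. In that case $D_{V^r_y}B=D_{V^r_y}(\indc_yB\indc_y)$, where $\indc_y$ is the indicator function of $\{|x-y|\le r+L\}$. Apply \eqref{CS}, either after \eqref{Fourier} or to each of the two terms of the commutator. For $L\ge r$, this gives
\begin{equation}\label{Range}
\int\|D_{V_y^r}B\|_1dy\le C\min\big(r^{-2}L^3\|\d_vB\|_1,\ \hb^{-1}r^{1/2}L^{3/2}\|B\|_1\big).
\end{equation}

For general $B$, let $B_{\le L}$ have the kernel $\chi(\frac{x-x'}L)B(x,x')$. This operator is the integral of $e^{i\omega\cdot x}Be^{-i\omega\cdot x}$ against a rescaled Schwartz function of $\omega$, with mass $1$ and vanishing higher moments. Hence $B\mapsto B_{\le L}$ is bounded in trace norm uniformly in $L$, and Taylor's formula gives
$$
\|B-B_{\le L}\|_1\le C(\hb/L)^j\|B\|_{j,1},\qquad j=1,2.
$$
The operator $B_L:=B_{\le2L}-B_{\le L}$ has range $2L$ and obeys the same bound.

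For dyadic $r\le1$, write $B=B_{\le r}+\sum_{r\le L<1}B_L+(B-B_{\le1})$, the sum being dyadic. Use the first bound in \eqref{Range} for $B_{\le r}$, the second one for $B_L$, and \eqref{CS} with $m=|\nu|dy$ for the last term. We get
$$
\int\|D_{V^r_y}B\|_1|\nu(y)|dy\le C\Big(r+\sum_{r\le L<1}(rL)^{1/2}+r^{1/2}\Big)\|\nu\|_{L^1\cap L^\infty}\|B\|_{1,1}.
$$
Summing over $r$, and using \eqref{Fourier} for $V^{>1}$, proves \eqref{Tr1}.

Let $T_y$ be the translation by $y$ in space. By \eqref{Tr1}, the trace-class valued function $y\mapsto D_V(T_y^*BT_y)$ is bounded in $W^{3,1}$ of each unit cube by $C\|B\|_{4,1}$. The embedding $W^{3,1}\subset C^0$ gives \eqref{Tr2}.

Next, decompose $B=B_{\le s}+\sum_{j\ge0}B_{2^js}$ with $s=\max(r,\hb)$. By \eqref{Range}, $B_L$ contributes at most $C\hb(r/L)^{1/2}\|B\|_{2,1}$. For $B_{\le s}$, use the first bound in \eqref{Range} if $r\ge\hb$, and the second one otherwise. Thus
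\begin{equation}\label{Dyadic}
\int\|D_{V_y^r}B\|_1dy\le C(r+\sqrt{r\hb})\|B\|_{2,1}\qquad\text{for all }r>0.
\end{equation}
Set $a:=\tau D_{V_y^{<\ell}}$ and $b:=\tau D_{V_y^{>\ell}}$. These commuting maps generate isometries, and
$$
e^{a+b}-1-a-b=(e^a-1-a)+(e^a-1)b+e^a(e^b-1-b).
$$
In the rest of the proof we omit the factor $\|\nu\|_{L^1\cap L^\infty}\|B\|_{3,1}$. By \eqref{Dyadic} and \eqref{Fourier},
$$
\int\|aB\|_1\nu\,dy\le C\tau\ell,\qquad\int\|abB\|_1\nu\,dy\le C\tau^2/\ell .
$$
Let $r$ range over the numbers $2^j\ell$, $j\ge0$, and let $r_*$ be the first of these in $[1,2]$. Then
$$
D_{V_y^{>\ell}}^2=D^2_{V_y^{>r_*}}+\sum_{\ell<r\le r_*}(D_{V_y^r}+2D_{V_y^{>r}})D_{V_y^r},
$$
so that $\int\|b^2B\|_1\nu\,dy\le C\tau^2(1+\sum_rr^{-2}\,r)\le C\tau^2/\ell$.

It remains to treat $e^a-1-a$. If $\hb\le\sqrt\tau$, bound its contribution by $2\int\|aB\|_1\nu\,dy\le C\tau\ell\le C\tau^2/\ell$. Otherwise, set $\theta:=\tau V_y^{<\ell}/\hb$ and $w:=e^{-i\theta}-1$. Then
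$$
(e^a-1-a)B=(w+i\theta)B+B(\bar w-i\theta)+wB\bar w,\qquad|w+i\theta|\le\theta^2,\quad|w|\le|\theta|.
$$
Integrate the first two terms in $y$ before taking norms, and use \eqref{CS} for the third. The result is at most $C\tau^2\ell/\hb^2\le C\tau^2/\ell$.
\end{proof}

We shall also use the following elementary bound. If $F\ge0$ is trace-class, and $u,\tilde u$ are functions of modulus $1$ which agree outside a set $E$, then
\begin{equation}\label{Gentle}
\|uFu^*-\tilde uF\tilde u^*\|_1\le2\|\sqrt F\|_2\|(u-\tilde u)\sqrt F\|_2\le4(\Tr F)^{1/2}(\Tr\indc_EF)^{1/2}.
\end{equation}

\subsection{The discrete mean-field dynamics}

Let $S_tB:=e^{-it|p|^2/2\hb}Be^{it|p|^2/2\hb}$, so that $\d_xS_t=S_t\d_x$ and $\d_vS_t=S_t(\d_v-t\d_x)$. Define states $f_n$ by
$$
f_{n+1}:=S_\tau\cK(f_n,\nu_{f_n}),\qquad f_0:=\rho^{in}.
$$

\begin{Prop}\label{P-Disc}
There exists $\tau_0\in(0,\frac14]$, depending only on $T$ and $(M_m)$, such that, for $\tau\le\tau_0$ and $t_n\le T$,
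\begin{equation}\label{Disc}
\|f_n-\rho(t_n)\|_1\le Ct_n\tau/\ell,\qquad\|f_n\|_{7,1}\le C.
\end{equation}
Moreover, if $\|A\|\le1$ and $\|\d_xA\|+\|\d_vA\|\le C/L$ with $L\ge1$, then
\begin{equation}\label{Tail}
|\Tr A(f_n-S_{t_n}\rho^{in})|\le C\tau^{-1}L^{-1/3}.
\end{equation}
\end{Prop}

\begin{proof}
Let $G:=D_{V*\nu_\rho}\rho$. We have $\Lambda(V*\nu)\le C\|\nu\|_{W^{3,1}}$ and $\frac i\hb[|p|^2,B]=p\cdot\d_xB+\d_xB\cdot p$. By \eqref{Fourier} and Definition \ref{D-Reg}, $\|\d_t\rho\|_{3,1}$ and $\|\frac d{ds}S_{-s}G(t+s)\|_1$ are therefore bounded. Duhamel's formula gives, in trace norm,
\begin{equation}\label{Duhamel}
\rho(t+\tau)=S_\tau(\rho(t)+\tau G(t))+O(\tau^2).
\end{equation}
Hence $e_n:=f_n-\rho(t_n)$ satisfies
\begin{equation}\label{ErrRec}
e_{n+1}=S_\tau\big(\cK(e_n,\nu_{f_n})+\cK(\rho(t_n),\nu_{e_n})+\gamma_n\big)+O(\tau^2),
\end{equation}
where $\gamma_n:=\cK(\rho(t_n),\nu_{\rho(t_n)})-\rho(t_n)-\tau G(t_n)$. The first term has norm at most $\|e_n\|_1$, because $\nu_{f_n}$ is a probability density. The second has norm at most $C\tau\|e_n\|_1$, by \eqref{Tr2} and because $\int\nu_{e_n}=0$. Finally $\|\gamma_n\|_1\le C\tau^2/\ell$ by \eqref{Tr3}. This proves the first bound in \eqref{Disc}.

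The second bound does not require differentiating $V$ any further. Since $\cK$ is covariant under phase space translations,
$$
\d^\alpha\cK(f,\nu_f)=\sum_{\beta\le\alpha}\binom\alpha\beta\cK(\d^{\alpha-\beta}f,\nu_{\d^\beta f}),
$$
and $\int\nu_{\d^\beta f}=0$ for $\beta\ne0$. For $|\alpha|\le7$, use \eqref{Tr1} if $1\le|\beta|\le3$, and \eqref{Tr2} if $|\beta|\ge4$. This gives
$$
\|f_{n+1}\|_{7,1}\le\big(1+C\tau(1+\|f_n\|_{6,1})\big)\|f_n\|_{7,1}.
$$
Suppose that $\|e_j\|_{6,1}\le1$ for all $j\le n$. Then $\|f_{n+1}\|_{7,1}\le C$. The Landau--Kolmogorov inequality for $z\mapsto T_ze_{n+1}T_z^*$ yields
$$
\|e_{n+1}\|_{6,1}\le C\|e_{n+1}\|_1^{1/7}\|e_{n+1}\|_{7,1}^{6/7}\le C\tau^{1/14}.
$$
This closes the induction if $\tau_0$ is small enough.

For $0\le t\le T$, the operator $A':=S_{-t}A$ satisfies $\|\d_vA'\|\le C/L$. Replace $V$ with $V^{>r}$ by means of \eqref{Gentle}, and then use \eqref{Fourier}. Since $\nu_{f_j}$ is bounded,
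$$
|\Tr A'(\cK(f_j,\nu_{f_j})-f_j)|\le Cr^{3/2}+C\tau r^{-2}/L .
$$
Choosing $r=L^{-1/3}$ and summing over $j<n$ gives \eqref{Tail}.
\end{proof}

\subsection{A metric resolved by polynomially many observables}

In this subsection and the next two, $\eta$ is a negative power of $2$ with $\eta\le\tau\le\tau_0$. Set
$$
\lambda:=\sqrt{\log(1/\eta)},\quad r_0:=\eta^4,\quad r_1:=\eta^{2/3},\quad r_\infty:=\eta^{-40},\quad
\delta:=\begin{cases}\eta^4&\text{if }\hb\le\eta^{22},\\ \eta^{30}&\text{if }\hb>\eta^{22}.\end{cases}
$$
Note that $1\le\lambda\le1/\eta$. For two states $f,g$ on $\fH$, define
$$
d(f,g):=\sup_{A\in\cA}\Tr A(f-g),\qquad\cA:=\Big\{0\le A\le1:\ \|\d_vA\|\le\frac1\delta,\ \|\d_xA\|\le\frac\lambda\delta\Big\}.
$$
The set $\cA$ is stable under $A\mapsto1-A$, so that $d$ is symmetric. Clearly $d(f,g)\le\min(1,\|f-g\|_1)$.

\begin{Lem}\label{L-Finite}
There exist self-adjoint contractions $O_1,\ldots,O_J$, with $J$ bounded by a universal power of $1/\eta$, such that, for all states $g,g'$ and all $t_n\le T$,
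$$
d(f_n,g)\le d(f_n,g')+\sum_{j=1}^J|\Tr O_j(g-g')|+C\eta^6.
$$
\end{Lem}

\begin{proof}
It suffices to associate with each $A\in\cA$ an operator $A'$ and numbers $c_j\in[-1,1]$ such that $(1+C\eta^6)^{-1}A'\in\cA$ and
$$
A'\le A+C\eta^6,\qquad\Tr(A-A')f_n\le C\eta^6,\qquad\Big\|A'-\sum_jc_jO_j\Big\|\le C\eta^6 .
$$
Indeed, one then has $\Tr A(f_n-g)\le\Tr A'(f_n-g')+\Tr A'(g'-g)+C\eta^6$. Note that no tightness of $g$ or $g'$ is required.

Let $|z\ra$ be the Gaussian coherent state centered at $z\in\bR^6$, and let
$$
\Op(a):=(2\pi\hb)^{-3}\int a(z)|z\ra\la z|dz .
$$
This quantization preserves order, maps $1$ to the identity, and commutes with $\d_x$ and $\d_v$. Set $\chi_\infty(x,v):=\chi(x/r_\infty)\chi(v/r_\infty)$, $Y_1:=\chi(x/r_\infty)$ and $Y_2:=\chi(p/r_\infty)$. The second moments of $S_t\rho^{in}$ are bounded, so that \eqref{Tail} implies
\begin{equation}\label{Tail2}
\Tr(1-Y_1)f_n+\Tr(1-Y_2)f_n+\Tr\Op(1-\chi_\infty)f_n\le C\eta^{12}.
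\end{equation}

Assume first that $\hb\le\eta^{22}$. Let $a(z):=\la z|A|z\ra$ and $A':=\Op(\chi_\infty a)$. The operator $\Op(a)$ is the average of $T_zAT_z^*$ over the centered Gaussian law with covariance $\hb I$. Hence $\|\Op(a)-A\|\le C\sqrt\hb\,\lambda/\delta\le C\eta^6$. The function $a$ takes values in $[0,1]$ and obeys the same derivative bounds as $A$. The required properties follow from \eqref{Tail2}, with $O_j:=\Op(\indc_{E_j})$, where the $E_j$ are disjoint cubes of side $\eta^{11}$ covering the support of $\chi_\infty$.

Assume now that $\hb>\eta^{22}$. Let $X:=Y_1Y_2$ and $A':=XAX^*$. The derivative bounds increase by at most $C/r_\infty$. For $Y\in\{Y_1,Y_2\}$ and $Z:=\sqrt{1-Y^2}$, \eqref{Fourier} gives
$$
\|YAY+ZAZ-A\|\le\|[Y,A]\|+\|[Z,A]\|\le C\lambda/(\delta r_\infty)\le C\eta^6.
$$
Thus $YAY\le A+C\eta^6$, and applying this twice gives $A'\le A+C\eta^6$. By \eqref{Tail2},
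$$
\Tr(A-A')f_n\le2\|(1-X^*)\sqrt{f_n}\|_2\le C\eta^6 .
$$
Let $P$ be the spectral projection of $|x|^2+|p|^2$ on $[0,r_\infty^2\eta^{-12}]$. Its rank is at most $(r_\infty^2\eta^{-12}/\hb)^3$. Since $\|xX\|+\|pX\|\le Cr_\infty$, one has $\|(1-P)X\|\le C\eta^6$, and hence $\|A'-PA'P\|\le C\eta^6$. Take for $O_j$ the operators $E_{kk}$, $E_{kl}+E_{lk}$ and $i(E_{kl}-E_{lk})$, $k<l$, where the $E_{kl}$ are matrix units on the range of $P$.
\end{proof}

\subsection{Stability of one time step}

For a state $F$ on $\fH\otimes\fH$, let
$$
\cQ F:=S_\tau\Tr_2\big(e^{-i\tau V(x_1-x_2)/\hb}Fe^{i\tau V(x_1-x_2)/\hb}\big).
$$
For $E\subset\bR^3$, write $F(E):=\Tr_2(\indc_E(x_2)F)=\int_EF(y)dy$, where each $F(y)$ is a nonnegative operator on $\fH$. Then $\cQ F=S_\tau\int u_yF(y)u_y^*dy$.

Tile the box $[-2r_\infty,2r_\infty)^3$ by dyadic cubes $\Omega_1,\Omega_2,\ldots$ of side $\eta^{48}$, and let $\Omega_0$ be its complement. If both marginals of $F$ are equal to $g$, and $\mu:=\nu_g$, set
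$$
\Delta(F):=\sum_{\alpha\ge0}\|F(\Omega_\alpha)-\mu(\Omega_\alpha)g\|_1\le2.
$$
Here densities are identified with measures. The next estimate assumes neither regularity nor moment bounds on $F$.

\begin{Prop}\label{P-Step}
If $t_{n+1}\le T$ and $\eps:=d(f_n,g)\le\eta^2$, then
$$
d(f_{n+1},\cQ F)\le e^{C\lambda\tau}\big(\eps+C\eta^6+C\Delta(F)^{1/2}\big).
$$
\end{Prop}

\begin{proof}
Write $f=f_n$ and $\Delta=\Delta(F)$. Since $S_{-\tau}\cA\subset(1+\lambda\tau)\cA$, it suffices to bound $I_1+I_2$ for $A\in\cA$, where
$$
I_1:=\Tr A\,\cK(f,\nu_f-\mu),\qquad I_2:=\int\Tr u_y^*Au_y\big(\mu(y)f-F(y)\big)dy.
$$
If $\hb\le\eta^{22}$, we may assume that $A$ has range $r_0$. Indeed, average $e^{i\omega\cdot x}Ae^{-i\omega\cdot x}$ against a probability density in $\omega$ with first moment at most $C/r_0$ and Fourier transform supported in the ball of radius $r_0$. The result belongs to $\cA$, has range $r_0$, and differs from $A$ by at most $C\hb/(r_0\delta)\le C\eta^6$.

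\smallskip
\emph{The term $I_1$.} One has $I_1=\int a(\nu_f-\mu)$, where
$$
a(y):=\Tr A(u_yfu_y^*-f)=\Tr\big((T_y^*AT_y)(e^{\tau D_V}-1)(T_y^*fT_y)\big).
$$
By \eqref{Tr2} and \eqref{Disc}, $|a|\le C\tau$ and $|\nabla a|\le C\tau\lambda/\delta$. Hence multiplication by $\frac12+a/(2C\tau)$ belongs to $\cA$, and $|I_1|\le C\tau\eps$.

\smallskip
\emph{Sorting the partners.} Call a dyadic cube of side $r_0$ in the box \emph{crowded} if its $\mu$-measure exceeds $54\|\nu_f\|_{L^\infty}r_0^3$. Let $\cB$ be the union of the crowded cubes, and $\cG$ the rest of the box. For any set $E$, multiplication by $(1-\operatorname{dist}(x,E)/r_0)_+$ belongs to $\cA$. Therefore
\begin{equation}\label{Nbhd}
\mu(E)\le\eps+\nu_f(E^{r_0}),
\end{equation}
where $E^r$ is the $r$-neighborhood of $E$. Since $\nu_f(\cB^{r_0})\le\frac12\mu(\cB)$, we obtain
\begin{equation}\label{GoodBad}
\mu(\cB)\le2\eps,\qquad\mu(\cG\cap B(x,r))\le Cr^3\quad\text{for all }x\in\bR^3,\ r\ge r_0 .
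\end{equation}
Let $r(y)$ be equal to $r_0$ on $\cG$, to $r_1$ on $\cB$, and to $r_\infty$ on $\Omega_0$. It is constant on each $\Omega_\alpha$. Set
$$
\tilde u_y:=\exp\big(-i\tau V_y^{>r(y)}/\hb\big),\qquad A_y:=\tilde u_y^*A\tilde u_y .
$$

\emph{Removing the singularity.} Let $Z\in\{\cG,\cB,\Omega_0\}$, and let $r$ be the value of $r(y)$ on $Z$. By \eqref{Gentle} and the Cauchy--Schwarz inequality, replacing $u_y$ with $\tilde u_y$ for $y\in Z$ changes $I_2$ by at most
$$
C\mu(Z)^{1/2}(s_Z+\Delta)^{1/2},\qquad s_Z:=\sum_{\Omega_\alpha\subset Z}\mu(\Omega_\alpha)\,(\mu+\nu_f)(\Omega_\alpha^r).
$$
By Fubini's theorem and \eqref{GoodBad},
$$
s_\cG\le\int\mu(\cG\cap B(x,2r_0))(\mu+\nu_f)(x)dx\le C\eta^{12}.
$$
For $\Omega_\alpha\subset\cB$, \eqref{Nbhd} gives $(\mu+\nu_f)(\Omega_\alpha^{r_1})\le\eps+Cr_1^3\le C\eta^2$, so that $s_\cB\le C\eta^2\eps$. Testing with $1-Y_1$ and using \eqref{Tail2} gives $(\mu+\nu_f)(\Omega_0^{r_\infty})\le C(\eps+\eta^{12})$. The total change is thus at most $C(\eta\eps+\eta^6+\Delta^{1/2})$, and $\eta\eps\le\tau\eps$.

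\smallskip
\emph{Factorization.} By \eqref{Fourier} and \eqref{Scaling}, the oscillation of $y\mapsto A_y$ on $\Omega_\alpha$ is at most $Cr_0^{-3}\eta^{48}/\delta$ for $\alpha\ge1$, and at most $Cr_\infty^{-2}/\delta$ for $\alpha=0$. Both are $O(\eta^6)$. Hence $F(y)$ may be replaced with $\mu(y)g$ at the cost $\Delta+C\eta^6$, and
\begin{equation}\label{I2}
I_2\le\Tr\widetilde A(f-g)+C(\tau\eps+\eta^6+\Delta^{1/2}),\qquad\widetilde A:=\int A_y\,\mu(y)dy .
\end{equation}

\emph{The new test operator.} Clearly $0\le\widetilde A\le1$ and $\|\d_v\widetilde A\|\le1/\delta$. Moreover
$$
\|\d_x\widetilde A\|\le\frac\lambda\delta+\tau\|\Sigma\|,\qquad\Sigma:=\int\tilde u_y^*\big(D_{\nabla V_y^{>r(y)}}A\big)\tilde u_y\,\mu(y)dy.
$$
We claim that $\|\Sigma\|\le C\lambda^2/\delta$. If $\hb>\eta^{22}$, the trivial bound on the commutator gives $\|\Sigma\|\le Cr_0^{-2}/\hb\le C/\delta$.

Let $\hb\le\eta^{22}$. By \eqref{Fourier}, the set $\cB$ contributes at most $C\eps r_1^{-3}/\delta\le C/\delta$, and $\Omega_0$ at most $C/\delta$. On $\cG$, write $V^{>r_0}=V^{>1}+\sum_{r_0<r\le1}V^r$. The first term contributes at most $C/\delta$. Since $A$ has range $r_0$, the operator $\Sigma_y^r:=\tilde u_y^*(D_{\nabla V_y^r}A)\tilde u_y$ is unchanged when multiplied on either side by $\indc_{B(y,2r)}$. Its norm is at most $Cr^{-3}/\delta$. For unit vectors $\psi,\psi'$, the Cauchy--Schwarz inequality and \eqref{GoodBad} give
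$$
\int_\cG|\la\psi',\Sigma_y^r\psi\ra|\,\mu(y)dy\le\frac C{r^3\delta}\int_\cG\|\indc_{B(y,2r)}\psi'\|\,\|\indc_{B(y,2r)}\psi\|\,\mu(y)dy\le\frac C\delta .
$$
There are at most $C\lambda^2$ dyadic values of $r$, which proves the claim.

Thus $\widetilde A\in(1+C\lambda\tau)\cA$, and $\Tr\widetilde A(f-g)\le(1+C\lambda\tau)\eps$. Together with \eqref{I2} and the bound on $I_1$, this concludes the proof.
\end{proof}

\subsection{Conditioning on measurements}

Fix $A=A^*$ with $\|A\|_{1,\infty}\le1$. Enlarge the list $O_1,\ldots,O_J$ of Lemma \ref{L-Finite} so that it contains all the operators $\indc_{\Omega_\alpha}(x)$, and so that $O_J=A$. The number $J$ is still bounded by a universal power of $1/\eta$. Set
$$
b:=J^2\eta^{-24},\qquad m:=Jb .
$$

A \emph{survey} of $m$ particles is the following measurement. The particles are divided into $J$ blocks of size $b$. Each particle of the $j$th block undergoes the measurement with effects $\frac12(1\pm O_j)$ and outcomes $\pm1$. We write $\xi$ for the list of all outcomes, and $X_j(\xi)$ for their mean over the $j$th block. If $E_\xi$ is the tensor product of the corresponding effects and $\Gamma$ is the state of the system, then $\xi$ has probability $\pi_\xi=\Tr E_\xi\Gamma$. The conditional state of the rest of the system is the partial trace of $E_\xi\Gamma/\pi_\xi$ over the surveyed particles. Surveys are a device of the proof, and are not part of the dynamics.

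\begin{Lem}\label{L-Sample}
Let $\fE$ be a Hilbert space, and let $\Gamma$ be a state on $\fE\otimes\fH^{\otimes(m+b)}$ which is invariant under permutations of the $m+b$ particles. Survey $m$ of them, and let $\Gamma_\xi$ be the conditional state of $\fE$ and one further particle. Then, for each $j$,
$$
\bE\big\|\Tr_\fH\big((O_j-X_j(\xi))\Gamma_\xi\big)\big\|_1\le2/\sqrt b .
$$
\end{Lem}

\begin{proof}
Apply the measurement $\frac12(1\pm O_j)$ to the $b$ remaining particles, and let $X'$ be the mean outcome. By symmetry, the operator inside the norm is the conditional expectation, given $\xi$, of $X'-X_j$ times the final conditional state of $\fE$. The left hand side is therefore at most $\bE|X'-X_j|$. The $2b$ outcomes involved are exchangeable, so that $\bE(X'-X_j)^2\le4/b$.
\end{proof}

The space $\fE$ may contain a classical register holding the outcomes of measurements on other particles. The lemma then says that, after a survey, further conditioning hardly changes the expectations of the $O_j$. This prevents the number of conditioning particles from doubling at each step.

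\begin{Prop}\label{P-Chaos}
There is a universal $\kappa_0\in(0,1)$ such that, if $N^{-\kappa_0}\le\eta\le\tau\le\tau_0$ and $t_n\le T$,
$$
\bE\Tr\big(\widetilde R^n(\bar A-\Tr Af_n)^2\big)\le C\eta^2 .
$$
\end{Prop}

\begin{proof}
Choose $\kappa_0$ so that the assumption implies $N\ge m^2\eta^{-6}$. In particular $N\ge3m+2b$. The state $F^n:=\bE\widetilde R^n$ is permutation invariant, and we denote by $F^n_k$ its $k$-particle marginal. Let $g_\xi$ be the conditional state of one particle after a survey of $m$ others in $F^n$. Set
$$
\Theta_n(g):=\min(\eta^2,d(f_n,g)),\qquad\cD_n:=\bE\,\Theta_n(g_\xi).
$$
Since $F^0$ is a product state, $\cD_0=0$. For probabilities $\pi,\pi'$ and states $g,g'$, one has
$$
|\pi\Theta_n(g)-\pi'\Theta_n(g')|\le3\|\pi g-\pi'g'\|_1 .
$$
Hence $\cD_n$ is a $3$-Lipschitz function of $F^n_{m+1}$ for the trace norm.

Outside an event of probability at most $\binom{m+1}2/(N-1)$, no two of the first $m+1$ particles are paired by $\sigma_{n+1}$. Since $\sigma_{n+1}$ is independent of $\widetilde R^n$,
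\begin{equation}\label{Pairs}
\|F^{n+1}_{m+1}-\cQ^{\otimes(m+1)}F^n_{2m+2}\|_1\le Cm^2/N\le C\eta^6 .
\end{equation}

We now perform two measurements on disjoint groups of particles in the state $F^n$. The first is a survey of $m$ particles, with outcome $\xi$. The second applies the channel $\cQ$ to $m$ disjoint pairs and surveys the $m$ outputs, with outcome $\zeta$. Let $F_\zeta$ and $F_{\zeta\xi}$ be the states of two further particles conditioned on $\zeta$ and on $(\zeta,\xi)$. Both marginals of $F_{\zeta\xi}$ are equal to the same state $g_{\zeta\xi}$. By \eqref{Pairs},
\begin{equation}\label{D1}
\cD_{n+1}\le\bE\,\Theta_{n+1}(\cQ F_\zeta)+C\eta^6 .
\end{equation}
Since $J/\sqrt b=\eta^{12}$, Lemma \ref{L-Sample} implies
\begin{align}
\bE\sum_j|\Tr O_j(\cQ F_\zeta-\cQ F_{\zeta\xi})|&\le4\eta^{12},\label{S1}\\
\bE\sum_j|\Tr O_j(g_\xi-g_{\zeta\xi})|&\le4\eta^{12},\label{S2}\\
\bE\,\Delta(F_{\zeta\xi})&\le4\eta^{12}.\label{S3}
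\end{align}
For \eqref{S1}, apply the lemma to the outputs of $m+b$ pairs, with $\fE$ either trivial or holding $\xi$, and compare both traces with $X_j(\zeta)$. For \eqref{S2}, apply it to the original particles, with $\fE$ either trivial or holding $\zeta$. For \eqref{S3}, let $\fE$ consist of $\zeta$ and one particle. If $O_j=\indc_{\Omega_\alpha}(x)$, the lemma bounds the mean of $\|F_{\zeta\xi}(\Omega_\alpha)-X_j(\xi)g_{\zeta\xi}\|_1$. Taking the trace shows that replacing $X_j(\xi)$ with $\Tr O_jg_{\zeta\xi}$ at most doubles this norm.

Proposition \ref{P-Step} implies that
$$
\Theta_{n+1}(\cQ F_{\zeta\xi})\le e^{C\lambda\tau}\big(\Theta_n(g_{\zeta\xi})+C\eta^6+C\Delta(F_{\zeta\xi})^{1/2}\big),
$$
this being trivial when $d(f_n,g_{\zeta\xi})>\eta^2$. Combine it with \eqref{D1}--\eqref{S3} and Lemma \ref{L-Finite} to get
$$
\cD_{n+1}\le e^{C\lambda\tau}(\cD_n+C\eta^6).
$$
As $e^{C\lambda T}\le C'/\eta$ and $n\le T/\eta$, it follows that $\cD_n\le C\eta^4$. Since $d\le1$,
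$$
\bE\,d(f_n,g_\xi)\le\eta^{-2}\cD_n\le C\eta^2 .
$$

Let $a:=\Tr Af_n$. Since $\frac12(1+A)\in\cA$, Lemma \ref{L-Sample} gives $\bE|X_J-a|\le C\eta^2$, hence $\bE(X_J-a)^2\le C\eta^2$. Expanding the squares, we see that $\bE(X_J-a)^2$ and $\Tr F^n(\bar A-a)^2$ are both equal to $\Tr((A-a)^{\otimes2}F_2^n)+O(1/b)$. The proposition follows.
\end{proof}

\subsection{Very small time steps}

The previous argument loses $\eta^6$ at each step, and does not cover $\tau<N^{-\kappa_0}$. For this range, and for the $N$-body dynamics, we count excitations. The point is to keep the Gronwall constant independent of $\hb$.

Let $\fK:=L^2(\bR^3_x\times\bR^3_{x'})$ be the space of Hilbert--Schmidt operators on $\fH$. Let $P$ be the orthogonal projection of $\fK$ on the unit vector $\phi(t)$, and let $Q:=1-P$. Conjugating $\phi(0)^{\otimes N}$ by the $N$-body or the random batch propagator gives a unit vector of $\fK^{\otimes N}$. Its reduced state in the unprimed variables is $R(t)$, respectively $\widetilde R^n$. We write $\la\cdot\ra_t$ and $\la\cdot\ra_n$ for the expectations in these vectors, the second being also averaged over the batches and taken with $P=P(t_n)$. Both are permutation invariant.

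\begin{Prop}\label{P-Count}
For $t,t_n\le T$,
$$
\la Q_1\ra_t\le C\hb^{-5}N^{-1},\qquad\la Q_1\ra_n\le C\hb^{-6}(N^{-1}+\tau^{1/4}).
$$
\end{Prop}

\begin{proof}
Define the multiplication operators
$$
w_{12}:=\frac{V(x_1-x_2)-V(x_1'-x_2')}\hb,\qquad\bar w:=\frac{V*\nu_\rho(x)-V*\nu_\rho(x')}\hb,
$$
and $W_{12}:=w_{12}-\bar w_1-\bar w_2$. Both marginals of $|\phi(x,x')|^2$ are equal to the bounded density $\nu_\rho$, and $|V|^{5/2}\in L^1+L^\infty$. Therefore
\begin{equation}\label{W}
P_2W_{12}P_2=0,\qquad\|W_{12}P_1\|\le C/\hb,\qquad\big\||W_{12}|^{5/4}P_1\big\|\le C\hb^{-5/4}.
\end{equation}

We also need a bound which is uniform in $\hb$. The Sobolev inequality, applied at fixed $x-x'$, gives
\begin{equation}\label{Sob}
\sup_x\int|B(x,x')|^2dx'+\sup_{x'}\int|B(x,x')|^2dx\le C\|B\|_{2,2}^2 .
\end{equation}
Moreover $|V(y)-V(y')|\le|y-y'|(|y|^{-2}+|y'|^{-2})$, and $|y|^{-2}\in L^1+L^2\cap L^\infty$. By Young's inequality and \eqref{Sob} for $\d_vB$,
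\begin{equation}\label{HS}
\begin{aligned}
\Big\|B(x,x')\int\frac{|V(x-y)-V(x'-y)|}\hb|\nu(y)|dy\Big\|_{\fK}&\\
\le C\min\big(\|\nu\|_{L^1\cap L^\infty}\|B\|_{1,2},\ &\|\nu\|_{L^1\cap L^2}\|B\|_{3,2}\big).
\end{aligned}
\end{equation}
For $\psi\in\fK$, both marginals of $|\phi\psi|$ have norm at most $C\|\psi\|_\fK$ in $L^1\cap L^2$. Add and subtract $V(x_1'-x_2)$ in $w_{12}$, and apply \eqref{HS} with $B=\phi$ to each part. Since $\|\bar w\phi\|_\fK\le C$, we find that
\begin{equation}\label{Kernel}
\text{the kernel }|\phi(x_1,x_1')|\,|W_{12}|\,|\phi(x_2,x_2')|\text{ has operator norm at most $C$ on }\fK .
\end{equation}
In particular $\|P_2W_{12}P_1\|\le C$.

Let $k:=\lceil\hb^{-2}\rceil$, $\Pi:=P_1\cdots P_k$ and $\beta:=1-\la\Pi\ra\ge\la Q_1\ra$. We may assume that $N\ge4k$, since the proposition is trivial otherwise. We claim that, for every permutation invariant state,
\begin{equation}\label{Pickl}
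\frac1{N-1}\Big|\sum_{j<l}\la[W_{jl},\Pi]\ra\Big|\le C\beta+C\frac{\hb^{-5}}N .
\end{equation}
Pairs inside $\{1,\ldots,k\}$ contribute at most $Ck^2/(N\hb)$. Pairs with exactly one index in this set contribute at most $2k|\Gamma(Q_1W_{12}P_1)|$. Here $\Gamma(\cdot):=\la\,\cdot\,P_3\cdots P_{k+1}\ra$ is a positive, permutation invariant functional on the $N-k+1$ particles other than $3,\ldots,k+1$. Considering the events that exactly one of $k$, or exactly two of $k+1$, given particles lie in the range of $Q$, we get
$$
k\,\Gamma(Q_1)\le\beta,\qquad\tbinom{k+1}2\Gamma(Q_1Q_2)\le2\beta .
$$
By \eqref{W},
$$
Q_1W_{12}P_1=Q_1P_2W_{12}P_1Q_2+Q_1Q_2W_{12}P_1Q_2+Q_1Q_2W_{12}P_1P_2 .
$$
By the Cauchy--Schwarz inequality, the value of $\Gamma$ on the first term is at most $C\beta/k$ in modulus. On the second term, it is at most
$$
C\hb^{-1}\Gamma(Q_1Q_2)^{1/2}\Gamma(Q_2)^{1/2}\le C\beta/(\hb k^{3/2})\le C\beta/k .
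$$
On the third term it equals $\Gamma(Q_1Y)$, where $Y$ is the average of $Q_jW_{1j}P_1P_j$ over the $N-k$ available indices $j\ne1$. The diagonal terms of $\Gamma(Y^*Y)$ sum to at most $C/(N\hb^2)$. The off-diagonal terms are
$$
\Gamma(Q_l\,P_1P_jW_{1j}W_{1l}P_1P_l\,Q_j),
$$
and the middle operator has norm at most $C$ by \eqref{Kernel}. Thus $\Gamma(Y^*Y)\le C/(N\hb^2)+C\beta/k$, and the same bound holds for $|\Gamma(Q_1Y)|$. This proves \eqref{Pickl}.

For the $N$-body dynamics, $\frac d{dt}\la\Pi\ra_t=\frac i{N-1}\sum_{j<l}\la[W_{jl},\Pi]\ra_t$. The first assertion follows from Gronwall's lemma.

For the RBM, we may assume that $k\tau\le\hb$. The proof of \eqref{Duhamel}, carried out in Hilbert--Schmidt norm, gives $\|\phi(t_{n+1})-S_\tau(e^{-i\tau\bar w}\phi(t_n))\|_2\le C\tau^2$. Hence
$$
\la\Pi\ra_{n+1}=\bE_\sigma\la Z_\sigma^*\Pi Z_\sigma\ra_n+O(k\tau^2),
$$
where $Z_\sigma$ is the product of the $e^{-i\tau W_{jl}}$ over the pairs of $\sigma$ which meet $\{1,\ldots,k\}$. The operator $Z_\sigma^*\Pi$ is a tensor product over these pairs, and each factor contains a projection $P$ on the right. By \eqref{W} and the inequality $|e^{i\theta}-1-i\theta|\le2|\theta|^{5/4}$,
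$$
Z_\sigma^*\Pi Z_\sigma=\Pi+i\tau\sum_{\{j,l\}\in\sigma}[W_{jl},\Pi]+O\big(k(\tau/\hb)^{5/4}+(k\tau/\hb)^2\big)
$$
in operator norm. A given pair belongs to $\sigma$ with probability $1/(N-1)$. Therefore \eqref{Pickl} gives
$$
\beta_{n+1}\le(1+C\tau)\beta_n+C\tau\hb^{-6}(N^{-1}+\tau^{1/4}),
$$
which proves the second assertion.
\end{proof}

Recall that $\|\Gamma-P\|_1\le2(1-\Tr P\Gamma)^{1/2}$ for any state $\Gamma$ and any rank-one projection $P$. Tracing out the primed variables, we deduce that
\begin{equation}\label{CountTrace}
\|R_\indc(t)-\rho(t)\|_1\le2\la Q_1\ra_t^{1/2},\qquad\bE\|\widetilde R_\indc^n-\rho(t_n)\|_1\le2\la Q_1\ra_n^{1/2}.
\end{equation}
The same argument for the two-particle marginal gives
\begin{equation}\label{CountVar}
\bE\Tr\big(\widetilde R^n(\bar A-\Tr A\rho(t_n))^2\big)\le C\|A\|^2\big(\la Q_1\ra_n^{1/2}+N^{-1}\big).
\end{equation}

\subsection{End of the proof}

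The left hand side in Theorem \ref{T-Main} never exceeds $2\|A\|$, so that we may assume $\tau\le\tau_0$. Let $\eta$ be the power of $2$ in $[N^{-\kappa_0},2N^{-\kappa_0})$.

If $\tau\ge\eta$, Propositions \ref{P-Disc} and \ref{P-Chaos} bound the left hand side by $C\tau\ell^{-1}\|A\|+C\eta\|A\|_{1,\infty}$. If $\hb\le\tau<\eta$, the theorem is trivial for $\kappa\le\kappa_0$. If $\tau<\min(\eta,\hb)$, Proposition \ref{P-Count} and \eqref{CountVar} give the bound
$$
C\|A\|\min\big(1,\hb^{-3/2}N^{-\kappa_0/16}\big)\le C\|A\|\hb^{-1}N^{-\kappa_0/24}.
$$
Theorem \ref{T-Main} thus holds for every $\kappa\le\kappa_0/24$.\qed

\section{Proofs of Theorems \ref{T-NBody} and \ref{T-Sharp}}

\subsection{Comparison with the $N$-body dynamics}

By \eqref{CountTrace},
$$
\|R_\indc(t)-\rho(t)\|_1\le C\min(1,\hb^{-5/2}N^{-1/2})\le C\hb^{-1}N^{-1/5}.
$$
With Theorem \ref{T-Main}, this proves \eqref{NB2}. The bounds \eqref{CountTrace} also give
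\begin{equation}\label{LargeN}
\bE\|\widetilde R^n_\indc-R_\indc(t_n)\|_1\le C\hb^{-3}(N^{-1/2}+\tau^{1/8}).
\end{equation}

We complement this with a crude estimate for small $N$, in the spirit of \cite{FWS}. Here $\lesssim$ means an inequality up to $C$ times a universal power of $N/\hb$. Let
$$
\Phi(t):=e^{-it\cH_N/\hb}\phi(0)^{\otimes N},\qquad\widetilde\Phi^n:=U_{\sigma_n}\cdots U_{\sigma_1}\phi(0)^{\otimes N},\qquad\bar U:=\bE U_{\sigma_1}.
$$
Then $R=\Phi\Phi^*$, $\widetilde R^n=\widetilde\Phi^n(\widetilde\Phi^n)^*$ and $\bE\widetilde\Phi^n=\bar U^n\Phi(0)$. Since $\Phi$ and $\widetilde\Phi^n$ are unit vectors and $\|\bar U\|\le1$,
$$
\bE\|\widetilde\Phi^n-\Phi(t_n)\|_2^2\le2\|\bar U^n\Phi(0)-\Phi(t_n)\|_2\le2\sum_{j<n}\|\bar U\Phi(t_j)-\Phi(t_{j+1})\|_2 .
$$
Hardy's inequality and the conservation of $\|\cH_N\Phi\|_2$ give $\|\cT\Phi\|_2+\|\d_t\Phi\|_2\lesssim1$. The Sobolev inequality in one variable then gives $\|w(x_j-x_l)\Phi\|_2\lesssim\|w\|_{L^2+L^\infty}$. Taking $w=|V|^{5/4}$, we get
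$$
\|\bar U\Phi-e^{-i\tau\cT/\hb}(1-i\tau\cV/\hb)\Phi\|_2\lesssim\tau^{5/4}.
$$
On the other hand,
$$
\Phi(t+\tau)=e^{-i\tau\cT/\hb}\Big(\Phi(t)-\frac i\hb\int_0^\tau e^{is\cT/\hb}\cV\Phi(t+s)ds\Big).
$$
Split $V=V^{<r}+V^{>r}$ in the integrand. The first part has norm $\lesssim r^{1/2}$, and the derivative in $s$ of the second has norm $\lesssim r^{-3}$. With $r=\tau^{2/7}$, the local error is $\lesssim\tau^{8/7}$. Hence, for some universal $a\ge3$,
\begin{equation}\label{SmallN}
\bE\|\widetilde R^n-R(t_n)\|_1\le C(N/\hb)^a\tau^{1/14}.
\end{equation}

Use \eqref{SmallN} if $N^a\le\tau^{-1/28}$, and \eqref{LargeN} otherwise. The left hand side of \eqref{NB1} is then at most
$$
C\min\big(1,\hb^{-a}\tau^{1/(56a)}\big)\le C\hb^{-1}\tau^{1/(56a^2)}.
$$
This proves \eqref{NB1} with $\kappa:=\min(\kappa_0/24,1/(56a^2))$. The last assertion of Theorem \ref{T-NBody} follows from \eqref{NB1} if $\hb\ge\tau^{\kappa/2}$, and from \eqref{NB2} otherwise.\qed

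\subsection{The lower bound}

Let $0<|\omega|\le1$, and set
$$
E:=e^{i\omega\cdot p},\qquad\theta(x):=\frac\tau\hb\big(V(x+\hb\omega)-V(x)\big).
$$
Since $E$ is the translation by $\hb\omega$, one has $\Tr(Eu_yBu_y^*)=\int e^{-i\theta(x-y)}\nu_{EB}(x)dx$. With $\rho=\rho(t_n)$, the consistency error in \eqref{ErrRec} therefore satisfies
\begin{equation}\label{Gamma}
\Tr E\gamma_n=\iint(e^{-i\theta}-1+i\theta)(x-y)\,\nu_{E\rho}(x)\nu_\rho(y)dxdy .
\end{equation}
Let $s:=\hb|\omega|+\sqrt{\tau|\omega|}$ and $I:=\tau^2|\omega|^2/s$. From $|\theta(x)|\le\tau|\omega|/(|x||x+\hb\omega|)$, we get
$$
\int\min(|\theta|,\theta^2)dx\le C\min\Big(\frac{\tau^2|\omega|}\hb,(\tau|\omega|)^{3/2}\Big)\le CI .
$$
Also $\|\nu_{E\rho}-\nu_\rho\|_{L^1}\le\|(E-1)\phi\|_2\le C|\omega|$. Thus replacing $\nu_{E\rho}$ with $\nu_\rho$ in \eqref{Gamma} costs at most $C|\omega|I$, and
$$
\operatorname{Re}\Tr E\gamma_n\le-\int(1-\cos\theta(x))h(x)dx+C|\omega|I,\qquad h(x):=\int\nu_\rho(x+y)\nu_\rho(y)dy.
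$$
The second moment of $\nu_\rho$ is bounded, so that $h(0)\ge c$. Moreover $|\nabla h|\le C$. Since $s\le2\sqrt{|\omega|}$, it follows that $h\ge c/2$ on $B(0,4s)$ if $|\omega|$ is small. On the set
$$
\{3s\le|x|\le4s,\quad x\cdot\omega\ge\tfrac12|x||\omega|\},
$$
whose volume is a constant multiple of $s^3$, one has $\tau|\omega|/(40s^2)\le|\theta|\le1$. Therefore $\operatorname{Re}\Tr E\gamma_n\le-(c-C|\omega|)I$, with constants independent of $\omega$. Fixing $\omega$ small enough gives
$$
\operatorname{Re}\Tr E\gamma_n\le-c\tau^2/\ell .
$$

Now test \eqref{ErrRec} with $E$, which commutes with the free flow. We have
$$
|\Tr E(\cK(e_n,\nu_{f_n})-e_n)|\le\big\||\theta|*\nu_{f_n}\big\|_{L^\infty}\|e_n\|_1\le C\tau\|e_n\|_1,
$$
and $\|\cK(\rho(t_n),\nu_{e_n})\|_1\le C\tau\|e_n\|_1$. Summing over the steps and using \eqref{Disc},
$$
\Tr(\cos(\omega\cdot p)e_n)\le-t_n\frac\tau\ell(c-C\ell-Ct_n).
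$$
Finally, $|\Tr\cos(\omega\cdot p)(\bE\widetilde R^n_\indc-f_n)|\le CN^{-\kappa_0}/\tau$. This follows from Proposition \ref{P-Chaos} if $\tau\ge2N^{-\kappa_0}$, and is trivial otherwise. Theorem \ref{T-Sharp} follows.\qed

\section{Remarks on the Regularity Assumption and on the Classical Limit}

\subsection{Regular solutions on arbitrary time intervals}

Let $\varphi^{in}$ be as in Corollary \ref{C-VP}. For either sign of $V$, the Vlasov--Poisson system with a nonnegative datum in $C_c^\infty(\bR^6)$ has a global smooth solution, compactly supported on bounded time intervals \cite{Pfaff}. We write it as $\varphi(t)^2$, where $\varphi(t)$ is the transport of $\varphi^{in}$ along the characteristics. Let $\check\varphi$ be the unitary inverse Fourier transform of $\varphi$ in $v$, and let $\psi(t)$ be the self-adjoint operator with kernel
$$
\psi(t;x,x'):=\hb^{-3/2}\check\varphi\Big(t,\frac{x+x'}2,\frac{x-x'}\hb\Big).
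$$
This is the Weyl quantization of $(2\pi\hb)^{3/2}\varphi(t)$, and $\|\d^\alpha\psi\|_2=\|\d^\alpha\varphi\|_{L^2}$. Estimates of the following kind are known, see \cite{LS,CLS}. We give the short proof for completeness.

\begin{Prop}\label{P-Reg}
For each $T>0$, there exist $\hb_0>0$ and $(M_m)$ such that, for all $\hb\le\hb_0$, the solution of \eqref{Hartree} with $\rho^{in}=\psi(0)^2$ is regular on $[0,T]$ with bounds $(M_m)$. Moreover $\|\rho(t)-\psi(t)^2\|_1\le C\hb$ on $[0,T]$.
\end{Prop}

\begin{proof}
Take $\phi(0)=\psi(0)$. By \eqref{Sob},
$$
\|\nu_{BB'}\|_{L^1\cap L^2}+\|\nu_{B'B}\|_{L^1\cap L^2}\le C\|B\|_2\|B'\|_{2,2},\quad\|\nu_{BB'}\|_{L^\infty}\le C\|B\|_{2,2}\|B'\|_{2,2}.
$$
For fixed $\hb$ and $m\ge4$, the nonlinearity $D_{V*\nu_{\phi^2}}\phi$ is thus locally Lipschitz for $\|\cdot\|_{m,2}$. It therefore suffices to prove a priori bounds.

Apply at most $m$ derivatives to the equation for $\phi$. Besides the unitary part and linear terms of the same order, one obtains terms $D_{V*\nu_{B_1B_2}}B_3$. Here $B_i$ is a derivative of $\phi$ of order $j_i$, with $j_1+j_2+j_3\le m$ and $j_3<m$. Use the first bound in \eqref{HS} when $j_3$ is the largest order, and the second bound otherwise. The two smaller orders are at most $m/2$, so that
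\begin{equation}\label{Tame}
\frac d{dt}\|\phi\|_{m,2}\le C_m(1+\|\phi\|_{m-1,2}^2)\|\phi\|_{m,2}\qquad\text{for }m\ge8 .
\end{equation}

Next, $\nu_{\psi^2}(x)=\int|\check\varphi(x-\frac\hb2y,y)|^2dy=\int\varphi^2dv+O(\hb)$ in $L^1\cap L^\infty$. A Taylor expansion of the potential at $(x+x')/2$ then shows that $\psi$ solves the equation for $\phi$ up to $O(\hb)$ in Hilbert--Schmidt norm. By \eqref{HS},
$$
\frac d{dt}\|\phi-\psi\|_2\le C(1+\|\phi\|_{2,2})\|\phi-\psi\|_2+C\hb .
$$
As long as $\|\phi-\psi\|_{7,2}\le1$, we get $\|\phi\|_{8,2}\le C$ and $\|\phi-\psi\|_2\le C\hb$. By interpolation, $\|\phi-\psi\|_{7,2}\le C\hb^{1/8}$. For small $\hb$, these bounds therefore hold on all of $[0,T]$, and \eqref{Tame} bounds each $\|\phi\|_{m,2}$ by induction.

In particular, $V*\nu_\rho$ and all its derivatives have bounded sup norms and bounded $\Lambda$. One has $xD_wB=D_w(xB)$ and $pD_wB=D_w(pB)-(\nabla w)B$, and commutation with $|p|^2/\hb$ preserves polynomials of degree at most $2$ in $(x,p)$. By \eqref{Fourier}, the sum of the weighted norms of order at most $m$ in Definition \ref{D-Reg} then satisfies a linear Gronwall inequality, uniformly in $\hb$.
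\end{proof}

\subsection{Proof of Corollary \ref{C-VP}}

By approximation, we may take $a\in C_c^\infty(\bR^6)$ real-valued. Apply Theorem \ref{T-Main} to the solutions of Proposition \ref{P-Reg} and to $A=\Op(a)$, for which $\|A\|_{1,\infty}\le C\|a\|_{W^{1,\infty}}$. Fix $N$, $\tau$ and $n$, and let $\hb\to0$. Then $\Tr A\rho(t_n)\to\int a\varphi(t_n)^2$.

We claim that, for each choice of the batches, the Wigner measure \cite{LionsPaul} of $\widetilde R^n$ is the law of the configuration \eqref{Classical}. This law is an absolutely continuous probability measure, since the scheme preserves volume. The claim holds for $n=0$. The free flow, and the kick with the smooth potential $V^{>r}$, transport Wigner measures by the corresponding classical maps. By \eqref{Gentle}, replacing $V$ with $V^{>r}$ in one kick changes the state by at most four times the square root of the probability that two particles are within distance $r$. By the induction hypothesis, this error vanishes as $\hb\to0$ and then $r\to0$. This proves the claim.

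Hence the left hand side in Theorem \ref{T-Main} converges to the left hand side in Corollary \ref{C-VP}, which concludes the proof.\qed

\section{Conclusion and Perspectives}

Random batches of two particles can be used with the bare Coulomb potential, from the quantum regime down to the classical limit. The singularity costs half an order of accuracy when $\hb\ll\sqrt\tau$. The length $\ell=\hb+\sqrt\tau$ explains this crossover. Close encounters act as if the force were cut off at distance $\ell$, so that the effective variance of the random force is of order $\int_{|x|>\ell}|x|^{-4}dx\sim1/\ell$. Multiplying by $\tau$ gives the rate in Theorems \ref{T-Main} and \ref{T-Sharp}.

Unlike the theorem of \cite{GJP}, our results require regular factorized data. They also concern the split-step scheme. Exact two-body evolution within each batch would require a version of Lemma \ref{L-Trace} accounting for the recoil of the partner. Two further questions remain. The first is to find the optimal relation between $N$ and $\tau$, since our exponent $\kappa$ is far too small to guide computations. The second is to remove the condition $N\ge\hb^{-2/\kappa}$ from Theorem \ref{T-NBody}. In view of Theorem \ref{T-Main}, this would establish the mean-field limit for the Coulomb Hamiltonian \eqref{Ham} uniformly in $\hb$.

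\end{document}
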